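\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hXi}{\widehat{\Xi}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
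\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A local equivariant index theorem for almost-CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact Lie group $H$ acting on a closed almost-CR manifold, with orbits transverse to the almost-CR distribution $E$, gives rise to a transversally elliptic symbol. Fitzpatrick expressed its index as the integral of an equivariant differential form with generalized coefficients. We prove that this formula holds before integration: near every element of $H$, the integrand is the small-time limit of the local supertrace of a heat kernel. Nothing is assumed about codimension, integrability, the Levi form, co-orientability or stabilizers.

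The result follows from a local index theorem for Dirac operators along any oriented invariant distribution of even rank transverse to the orbits. The limit is given by the $\hat A$-form of a natural connection on $TM\oplus E^0$.
\end{abstract}

\section{Introduction}

Let $E\otimes\C=E_{1,0}\oplus E_{0,1}$ be an almost-CR structure on a closed manifold $M$, and let $E^0\subset T^*M$ be the annihilator of $E$. Suppose that a compact Lie group $H$ preserves the structure and that its orbits are transverse to $E$. If $\V$ is an equivariant Hermitian bundle, Clifford multiplication by $E$ on $\W=\bigwedge E^{0,1}\otimes\V$ defines a transversally elliptic symbol $\sigma_\V$, whose index is a generalized function on $H$ \cite{At}. For co-oriented $E$, Fitzpatrick \cite{F} deduced from the Berline--Paradan--Vergne formula \cite{BV,PV} that
\begin{equation}\label{fitz}
\ind^H(\sigma_\V)(he^{-X})=\int_{M(h)}\mathcal{I}(h,X)
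\end{equation}
for $h\in H$ and small $X\in\h(h)$, where
\begin{equation}\label{integrand}
\mathcal{I}(h,X)=(2\pi i)^{-\rank E(h)/2}\,\frac{\Td(E(h),X)}{D_h^\C(\N_E,X)}\,\frac{\hat A^2(E^0(h),X)}{D_h(\N_0,X)}\,\Ch_h(\V,X)\,\J(E(h),X).
\end{equation}
Here $(h)$ indicates the points fixed by $h$, and $\J$ is a form with generalized coefficients, supported where the vector field $X$ is tangent to $E$. The definitions are recalled below, in the sign conventions of \cite{BGV}.

Our aim is to replace \eqref{fitz} by a statement about densities on $M$. Let $D$ be the Dirac operator along $E$ on sections of $\W$. Given an equivariant form $\beta(X)=\sum_j\beta_{[j]}(X)$ of odd degree, put
\begin{equation}\label{AP}
A=\sqrt t\,D+\frac{c(X^E)}{4\sqrt t}+\hat\beta,\qquad \hat\beta=\sum_jt^{j/2}c\big(\beta_{[j]}(X)|_E\big),\qquad P=A^2+L_X,
\end{equation}
where $X^E$ is the component of $X$ in $E$ and $L_X$ is the Lie derivative. The endomorphism $\hat\beta$ is $O(\sqrt t)$, and its only role is to allow a free choice of connections in \eqref{integrand}. We study the local supertrace
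\[
\K_t(h,X)(x)=\Str\big(he^{-P}\big)(x,x).
\]

\begin{theorem*}
Let $h\in H$, and define $\mathcal{I}(h,X)$ by means of any invariant metric connections on $E_{1,0}$, $E^0$ and $\V$. The distribution $E$ need not be co-orientable. There are a Chern--Simons form $\beta$ and a neighbourhood $\mathcal{B}$ of $0$ in $\h(h)$ with the following properties.
\begin{itemize}
\item[(i)] For every $t>0$, $\K_t(h,X)$ is a well-defined generalized density on $\mathcal{B}\times M$, and its integral over $M$ is $\ind^H(\sigma_\V)(he^{-X})$.
\item[(ii)] As $t\to0$, $\K_t(h,X)$ converges on $\mathcal{B}\times M$ to $[\mathcal{I}(h,X)]_{\max}\,\delta_{M(h)}$.
\item[(iii)] If $h=1$ and $\phi\in C_c^\infty(\mathcal{B})$, then $\int\phi(X)\K_t(1,X)\,dX$ is a smooth density on $M$, and it converges uniformly to
\[
(2\pi i)^{-\rank E/2}\int_\h\phi(X)\big[\Td(E,X)\hat A^2(E^0,X)\Ch(\V,X)\J(E,X)\big]_{\max}\,dX.
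\]
\end{itemize}
\end{theorem*}

Integration over $M$ gives \eqref{fitz}, by a proof that uses no other index theorem. As in \eqref{fitz}, $X$ has to be small. We deduce the theorem from Theorem \ref{main}, which applies to any Clifford module over $E$ and any $\beta$, including $\beta=0$.

For $E=TM$ and $\beta=0$, the operator $P$ and the local theorem are due to Bismut \cite{Bi}; see also \cite[Chapter 8]{BGV}, and \cite{BG,LM} for $h\ne1$. The closest non-elliptic result is the local index theorem of Cheng, Hsiao and Tsai \cite{CHT} for CR manifolds of hypersurface type with a transversal circle action. Such an action is locally free, and they ask for a generalization to other groups. For general actions, Br\"uning, Kamber and Richardson \cite{BKR} use heat kernels to express each multiplicity in the index through eta invariants and integrals over blown-up strata. We know of no earlier local form of \eqref{fitz} for a general transverse action.

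The operator $P$ need not be hypoelliptic, and the regularity of its heat kernel across $E$ comes only from integration in $X$. Moreover $D^2$ contains derivatives along the brackets of sections of $E$, and these diverge under Getzler's rescaling \cite{Ge}. We cancel the divergence by translating $X$ by a nilpotent element built from the Levi form. The rescaled operator then tends to a magnetic Laplacian for an indefinite metric on $TM\oplus E^0$, and we identify its magnetic field with an equivariant curvature.

\section{Transverse actions and Dirac operators}\label{setup}

Until Section \ref{acr}, $E\subset TM$ is any oriented distribution of even rank, and $H$ preserves $E$ and its orientation. The group acts on sections by $(gu)(x)=g\,u(g^{-1}x)$, and $L_X$ is the derivative of this action. We also write $X$ for the vector field $\frac{d}{dr}|_{r=0}\,e^{-rX}x$, and we set $d_X=d-\iota(X)$. The equivariant curvature of an invariant connection is $R(X)=\nabla^2+L_X-\nabla_X$. Brackets of operators are supercommutators, and repeated indices are summed.

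Fix an invariant Riemannian metric, put $F=E^\perp$, and write $U=U^E+U^F$ for $U\in TM$. The action is \emph{transverse} to $E$ if $X\mapsto X^F(x)$ maps $\h$ onto $F_x$ for every $x$; we assume this throughout. Let
\[
\gamma(U,U')=\langle U^E,U'^E\rangle,\qquad U^\flat=\gamma(U,\cdot).
\]
For a local orthonormal frame $e_i$ of $E$, put $\vartheta^i=e_i^\flat$ and $\Omega_{ij}=[e_i,e_j]^F$. The Levi form is the section $\Omega=\frac12\Omega_{ij}\,\vartheta^i\vartheta^j|_E$ of $\bigwedge^2E^*\otimes F$.

\subsection{The form $\J$}

Over $M(h)$ we have $E=E(h)\oplus\N_E$ and $F=F(h)\oplus\N_0$, and $\N=\N_E\oplus\N_0$ is the normal bundle. On a given component, write $\rank E(h)=2m_0$ and $\rank F(h)=k_0$. Averaging over the closed group generated by $h$ shows that $X\mapsto X^F(x_0)$ maps $\h(h)$ onto $F(h)_{x_0}$ for $x_0\in M(h)$. Following \cite{F}, define
\[
\J(E(h),X)=\delta_0(d_X\theta^1,\dots,d_X\theta^{k_0})\,\theta^1\wedge\dots\wedge\theta^{k_0},
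\]
where the $\theta^j$ form a frame of $E^0(h)$ and the Dirac function $\delta_0$ is expanded in the nilpotent forms $d\theta^j$. We regard $\J$ as taking values in the orientation bundle of $F(h)$. It is annihilated by the $\theta^j$ and the $d_X\theta^j$.

We shall use $\J$ in the following way. Let $\mathfrak{k}\subset\h(h)$ be the kernel of $X\mapsto X^F(x_0)$, and let $\lambda:F(h)_{x_0}\to\mathfrak{k}^\perp\subset\h(h)$ be the right inverse. Normalize measures so that $dX=dX'\,db$ when $X=X'+\lambda(b)$. Let $\Lambda=\bigwedge E(h)^*_{x_0}$, with orthonormal generators $\be^1,\dots,\be^{2m_0}$, and put $\nu=-\lambda(\Omega|_{E(h)})\in\Lambda^2\otimes\h(h)$. We have $d_X\theta^j|_{E(h)}=-\theta^j(X^F+\Omega|_{E(h)})$. So for a smooth form $\alpha(X)$ on $M(h)$, compactly supported in $X$ and with values in the orientation bundle of $E(h)$, we have at $x_0$
\begin{equation}\label{Jpair}
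\int_{\h(h)}[\alpha(X)\J(E(h),X)]_{\max}\,dX=\Big(\int_{\mathfrak{k}}\big[\alpha(X'+\nu)|_{E(h)}\big]_{\rm top}\,dX'\Big)\,d{\rm vol}_{M(h)}.
\end{equation}
Here $[\ ]_{\rm top}$ is the coefficient of $\be^1\cdots\be^{2m_0}$, and functions of $X'+\nu$ are defined by Taylor expansion.

\subsection{A connection on $E$}

Let $Y,Y'$ denote sections of $E$, and $Z,Z'$ sections of $F$. Koszul's formula for the degenerate metric $\gamma$,
\begin{equation}\label{koszul}
2\gamma(\nabla_UY,Y')=(dY^\flat+L_Y\gamma)(U,Y')=2\gamma([U,Y],Y')+(dU^\flat+L_U\gamma)(Y,Y'),
\end{equation}
defines an invariant metric connection on $E$. Write $R$ for its curvature, and put $T(U,U')=\nabla_UU'^E-\nabla_{U'}U^E-[U,U']^E$. The expression $L_Z\gamma$ is tensorial in $Z$. From \eqref{koszul} and $L_X\gamma=0$ we get
\begin{gather}
T(Y,Y')=0,\quad\gamma(T(Z,Y),Y')=\tfrac12(L_Z\gamma)(Y,Y'),\quad\gamma(T(Z,Z'),Y)=(L_Z\gamma)(Z',Y),\label{torsion}\\
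\gamma((L_X-\nabla_X)Y,Y')=-\tfrac12dX^\flat(Y,Y').\label{moment}
\end{gather}

\begin{lemma}\label{bianchi}
For every vector field $U$, the following identity holds after restriction to $E$:
\[
\gamma(R(U,e_i)e_j,e_k)\,\vartheta^i\vartheta^j\vartheta^k=-(L_\Omega\gamma)(U,e_i)\,\vartheta^i.
\]
In particular the total antisymmetrization of $R$ on $E$ vanishes.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of forms generated by the sections of $E^0$. For $\alpha\in I$ we have $(d\alpha)|_E=-(\iota(\Omega)\alpha)|_E$. Put $T^k=\gamma(T,e_k)$, $R_{jk}=\gamma(Re_j,e_k)$ and $\varpi=\vartheta^k\wedge T^k$. By \eqref{torsion}, $T^k\in I$ and $\varpi\in I^2$. The structure equations give
\[
d\varpi=T^k\wedge T^k+R_{jk}\wedge\vartheta^j\wedge\vartheta^k,\qquad R_{jk}\wedge\vartheta^j\equiv dT^k\pmod I.
\]
Contract the first equation with $U$ and restrict to $E$. Since $L_U\varpi$ and $\iota(U)\varpi$ lie in $I$, the left side of the asserted identity equals
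\[
\big(\iota(U)d\varpi+2\vartheta^k(U)\,dT^k\big)|_E=\big(\iota(\Omega)\iota(U)\varpi\big)|_E-2\vartheta^k(U)\big(\iota(\Omega)T^k\big)|_E.
\]
By \eqref{torsion} this is $-(L_\Omega\gamma)(U^F,e_i)\vartheta^i-(L_\Omega\gamma)(U^E,e_i)\vartheta^i$. For the last assertion take $U=e_l$, multiply by $\vartheta^l$, and use the symmetry of $L_Z\gamma$.
\end{proof}

\subsection{The Lichnerowicz formula}

Let $\W=\W^+\oplus\W^-$ be an equivariant Hermitian Clifford module over $E$, with $c(Y)$ odd and skew-adjoint and $c(Y)^2=-|Y|^2$. Fix an invariant Hermitian Clifford connection on $\W$, compatible with \eqref{koszul}. We write $c_i=c(e_i)$, and apply $c$ to a vector or covector through its component in $E$. The equivariant twisting curvature
\[
\Theta(X)=\Theta_{[2]}+\Theta_{[0]}(X)=R^\W(X)-\tfrac14\gamma(R(X)e_i,e_j)c_ic_j
\]
commutes with Clifford multiplication. If $e_1,\dots,e_{2m_0}$ span $E(h)$, put $\Gamma_h=i^{m_0}c_1\cdots c_{2m_0}$ and
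\[
\Ch_h(\W/S,X)=2^{-m_0}\det(1-h|_{\N_E})^{-1/2}\Str\big(\Gamma_h\,h\,e^{-\Theta(X)}\big).
\]
This is a form on $M(h)$ with values in the orientation bundle of $E(h)$.

The Dirac operator $D$ is the symmetric part of $D_0=c_i\nabla_{e_i}$; it is the operator of Prokhorenkov and Richardson \cite{PR}. It differs from $D_0$ by Clifford multiplication by a real section of $E$, and it is transversally elliptic. We define $A$ and $P$ by \eqref{AP}, where $\beta$ is any smooth $H(h)$-equivariant odd form on $M$, defined for $X$ near $0$ in $\h(h)$. Then $A$ commutes with $h$ and $L_X$. Put
\[
\ep=\sqrt t,\qquad\psi(Y)=\ep c(Y),\quad\psi_i=\ep c_i,\qquad\pi(U)=t\nabla_U-\tfrac14X^\flat(U),\qquad\mathsf{C}=X^F+\tfrac12\psi_i\psi_j\Omega_{ij}.
\]
In local coordinates we regard sections as half-densities, trivialized by the coordinates, and write $\pi_a=\pi(\partial_a)$ and $\gamma^{ab}=e_i^ae_i^b$.

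\begin{proposition}\label{lich}
If $\beta=0$, then for a smooth function $f$ independent of $t$ and $X$,
\[
tP=-\pi_a\gamma^{ab}\pi_b+\tfrac12(\mathsf{C}^a\pi_a+\pi_a\mathsf{C}^a)+t\big(\tfrac12\psi_i\psi_j\Theta_{[2]}(e_i,e_j)+\Theta_{[0]}(X)\big)+t^2f.
\]
\end{proposition}

\begin{proof}
Since $T|_E=0$,
\[
D_0^2=-(\nabla_{e_i}\nabla_{e_i}-\nabla_{\nabla_{e_i}e_i})+\tfrac12c_ic_j\big(R^\W(e_i,e_j)+\nabla_{\Omega_{ij}}\big).
\]
By Lemma \ref{bianchi}, the term of Clifford degree four vanishes. For $X=0$ and $f=0$, the two sides of the formula therefore differ by $t^2(\nabla_U+f_0+f_2)$, where $U$ is a real vector field and $f_j$ is a real Clifford element of degree $j$. Both sides are symmetric operators, so $U=0$ and $f_2=0$.

The terms quadratic in $X$ equal $-|X^E|^2/16$ on both sides. The part of $P$ linear in $X$ is $\frac14[D,c(X)]+L_X$. By \eqref{koszul}, $[D,c(X)]=-2\nabla_{X^E}+\frac12dX^\flat(e_i,e_j)c_ic_j$ up to a real function. By \eqref{moment}, the linear part is therefore $\frac12\nabla_{X^E}+\nabla_{X^F}+\Theta_{[0]}(X)$ up to a real function. The same is true of the right side divided by $t$. Both linear parts are skew-adjoint, so they agree.
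\end{proof}

\section{Heat kernels with generalized coefficients}

For a closed cone $\cC$, let $\mathcal{D}'_\cC$ be the space of distributions with wave front set in $\cC$, with H\"ormander's seminorms. We use two facts from \cite[Section 8.2]{Ho}. Pull-back by a map whose conormal set misses $\cC$ is sequentially continuous on $\mathcal{D}'_\cC$, and hence bounded. A sequence that is bounded in $\mathcal{D}'_\cC$ and converges in $\mathcal{D}'$ converges in $\mathcal{D}'_\cC$. We also need a standard regularity statement, with control of the constants.

\begin{lemma}\label{reg}
Let $u(s)$ be a continuous family of vector-valued distributions on an open set of $\R^d$, bounded in $H^{-r}$, with $s$ in an interval.
\begin{itemize}
\item[(a)] If $V$ is a first-order operator with scalar principal symbol and $V^lu(s)\in H^{-r}$ for all $l$, then the wave front set of $u(s)$ is characteristic for $V$.
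\item[(b)] If $(\partial_s+Q)u=0$, where $Q$ has order two and scalar non-negative principal symbol, then for interior $s$ the wave front set of $u(s)$ is characteristic for $Q$.
\end{itemize}
Suppose that the principal symbol varies in a bounded set and is uniformly elliptic near a given covector. Then each seminorm of $u(s)$ near that covector is bounded by finitely many of the above $H^{-r}$ norms, times a polynomial in finitely many $C^l$ norms of the lower-order coefficients.
\end{lemma}

\begin{proof}
For (a), apply a microlocal parametrix of $V^l$. For (b), write $Q=Q_2+Q_1$, with $Q_2$ scalar and $Q_1$ of order one. Let $O$ be a pseudodifferential cutoff near a non-characteristic covector, multiplied by a cutoff in $s$. Choose an operator $\tilde Q_2$ with positive elliptic symbol that agrees with $Q_2$ near the microsupport of $O$. Up to a smoothing operator applied to $u$,
\[
(\partial_s+\tilde Q_2)Ou=\big([\partial_s+Q_2,O]-OQ_1\big)u.
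\]
If $u\in L^2_sH^j$ near the microsupport, the right side is in $L^2_sH^{j-1}$. The parabolic energy estimate then gives $Ou\in L^2_sH^{j+1}\cap L^\infty_sH^j$. Iterate with shrinking cutoffs. In both parts, each derivative gained costs a factor polynomial in the lower-order coefficients.
\end{proof}

The operator $A$ is a bounded perturbation of the symmetric first-order operator $\ep D$. The group $e^{irA}$ therefore acts on every Sobolev space with exponential bounds. Its kernel is supported where ${\rm dist}(x,x')\le\ep|r|$, and for $t\le1$ its $L^2$ norm is at most $\exp(|r|(\|X\|_\infty/4\ep+C))$. We define
\begin{equation}\label{wave}
e^{-sA^2}=(4\pi s)^{-1/2}\int_\R e^{-r^2/4s}e^{irA}\,dr,\qquad e^{-sP}=e^{-sL_X}e^{-sA^2}.
\end{equation}

\begin{proposition}\label{ms}
Let $\mathcal{B}$ be a sufficiently small ball about $0$ in $\h(h)$.
\begin{itemize}
\item[(a)] The kernel of $he^{-P}$, as a distribution on $\mathcal{B}\times M\times M$, can be restricted to $x=x'$. This defines $\K_t(h,X)$. If $h=1$, its pairing with a test function of $X$ is smooth on $M$.
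\item[(b)] For all $t>0$ we have $\int_M\K_t(h,X)=\ind^H(D^+)(he^{-X})$.
\item[(c)] Given a neighbourhood of $M(h)$, we may shrink $\mathcal{B}$ so that $\K_t\to0$ outside it as $t\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The derivations $\partial/\partial X$ and $\ad L_Y$, for $Y\in\h$, send $A$ and all bundle endomorphisms to bundle endomorphisms. By Duhamel's formula and \eqref{wave}, any product of them sends $e^{-sA^2}$ to a bounded operator on $L^2$, whose kernel lies in a fixed Sobolev space. The kernel of $e^{-sA^2}$ also solves a heat equation in $x$ and another in $x'$. For $\xi\in T^*M$, define $\mu(\xi)\in\h^*$ by $\mu(\xi)(Y)=\xi(Y)$. By Lemma \ref{reg}, the wave front set of the kernel consists of covectors $(0,\xi,\xi')$ with
\begin{equation}\label{wf}
\xi,\xi'\in E^0,\qquad\mu(\xi)+\mu(\xi')=0.
\end{equation}
By transversality, $\mu$ is injective on each fibre of $E^0$.

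Put $g=he^{-X}$. We must pull the kernel back by $(X,x)\mapsto(X,g^{-1}x,x)$. Suppose that a covector \eqref{wf} pulls back to zero. The $X$-component says that $\mu(\xi)$ vanishes on $\h(h)$. The $x$-component says that $\xi'=-g\xi$, so that $g$ fixes $\mu(\xi)$. As $X$ is small and commutes with $h$, it follows that $h$ fixes $\mu(\xi)$. Hence $\mu(\xi)=0$, and $\xi=\xi'=0$. When $h=1$ the $X$-component alone gives this conclusion, which proves the smoothness.

(b) Write $A=\ep D+B$ and $A_\kappa=\ep D+\kappa B$. Put $S_\kappa(s)=\int_0^se^{-(s-r)A_\kappa^2}Be^{-rA_\kappa^2}\,dr$. Then
\[
ge^{-A^2}-ge^{-tD^2}=-\int_0^1[A_\kappa,gS_\kappa(1)]\,d\kappa.
\]
The pair $(e^{-sA_\kappa^2},S_\kappa(s))$ solves a triangular heat system in each variable, with scalar principal symbol. So (a) applies to $S_\kappa(1)$, uniformly in $\kappa$. The integrated diagonal supertrace of a supercommutator with a differential operator vanishes for smooth kernels, and by continuity it vanishes here. We may therefore replace $A$ by $\ep D$.

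The argument of (a), with $g$ ranging over $H$, shows that $\int_H\phi(g)\,ge^{-tD^2}dg$ is smoothing for $\phi\in C^\infty(H)$. On each isotypic component $D^2$ has discrete spectrum, since its sum with the Casimir operator is elliptic, and $D$ pairs the non-zero eigenspaces. The supertrace of this smoothing operator is thus the pairing of the index with $\phi$. By (a), we may restrict the resulting identity to $g=he^{-X}$.

(c) There is $d>0$ such that, for $X$ small, $\|X\|_\infty\le d/2$ and ${\rm dist}(g^{-1}x,x)>d$ outside the neighbourhood. Only $|r|\ge d/\ep$ contributes to \eqref{wave} there. The Sobolev norms used in (a) are then $O(e^{-c/t})$ for $s$ near $1$. Lemma \ref{reg}, applied on balls of radius $\ep$ rescaled to unit size, costs only powers of $\ep^{-1}$.
\end{proof}

\section{The connection on $TM\oplus E^0$}

Give $\T=TM\oplus E^0$ the non-degenerate quadratic form
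\[
G(U\oplus\xi,U\oplus\xi)=\gamma(U,U)+2\xi(U),
\]
and identify $T^*M=E^*\oplus E^0$ with the sub-bundle $E\oplus E^0$ of $\T$.

\begin{definition}\label{conn}
For sections $Y$ of $E$, $U$ of $TM$ and $\xi$ of $E^0=F^*$, put
\[
\nabla^\T_YU=(\nabla_UY+[Y,U])\oplus\big(Z\mapsto-\tfrac12(L_Z\gamma)(U,Y)\big),\qquad\nabla^\T_Y\xi=\iota(Y)d\xi.
\]
This is a connection in the directions of $E$. Extend it to an invariant connection on $\T$, with equivariant curvature $R^\T(X)$. On $M(h)$, let $R_0$ and $R_1$ be the parts of $R^\T(X)$ on $\T(h)$ and on its $h$-invariant complement $\T_\N$, and put
\[
\hat A_h(\T,X)=\det\nolimits^{1/2}\Big(\frac{R_0}{e^{R_0/2}-e^{-R_0/2}}\Big)\,\det\nolimits^{-1/2}\big(1-he^{-R_1}\big).
\]
\end{definition}

The square roots are those with positive scalar part at $X=0$. A different extension changes $R^\T(X)$ on $M(h)$ by multiples of the $\theta^j$ and $d_X\theta^j$. So $\hat A_h(\T,X)\J(E(h),X)$ does not depend on the extension.

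To relate this connection to $P$, we pass to symbols. Take for $\W$ a local spinor bundle. Modulo $t$, the operators $\psi(Y)$ and $\pi(U)$ and the functions supercommute. They generate the algebra $\mathfrak{P}$ of sections of $\bigwedge E^*\otimes S(TM)$ depending polynomially on $X$, in which $\psi_i=\vartheta^i|_E$. The operation $t^{-1}[\ ,\ ]$ induces a Poisson superbracket on $\mathfrak{P}$, with
\begin{gather*}
\{\pi(U),f\}=Uf,\qquad\{\pi(U),\psi(Y)\}=\psi(\nabla_UY),\qquad\{\psi_i,\psi_j\}=-2\delta_{ij},\\
\{\pi(U),\pi(U')\}=\pi([U,U'])+\tfrac14\gamma(R(U,U')e_j,e_k)\psi_j\psi_k-\tfrac14dX^\flat(U,U').
\end{gather*}
For a general $\W$, the only change in the commutation relations is an extra term $t^2\Theta_{[2]}(U,U')$ in $[\pi(U),\pi(U')]$. Define
\[
\Xi(U\oplus\xi)=\pi(U)-\tfrac12\xi(\mathsf{C}).
\]
Write $\Xi_a=\Xi(u_a)$ for a frame $u_a$ of $\T$, and let $\mathfrak{I}\subset\mathfrak{P}$ be the ideal that the $\Xi_a$ generate. The symbol of $tA$ is $\mathcal{Q}=\psi_i\pi(e_i)+\frac12\psi(X^E)$. By Proposition \ref{lich}, the symbol of $tP$ is $\mathcal{H}=-G^{ab}\Xi_a\Xi_b$. Put $\bd=\{\mathcal{Q},\cdot\}$. Since $P=A^2+L_X$,
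\begin{equation}\label{susy}
\{\mathcal{H},\cdot\}=\bd^2+L_X.
\end{equation}

\begin{proposition}\label{curv}
At each point of $M$ we have, modulo $\mathfrak{I}$,
\[
\bd(\alpha|_E)\equiv(d_X\alpha)|_E,\qquad\{\Xi(u),\Xi(u')\}\equiv\tfrac12G(R^\T(X)u,u')|_E
\]
for all forms $\alpha$ on $M$ and all sections $u,u'$ of $\T$.
\end{proposition}

\begin{proof}
Let $\mathbf{v}=\mathsf{C}-2\pi(e_i)e_i$, a vector field with coefficients in $\mathfrak{I}$. We claim that
\begin{equation}\label{dforms}
\bd(\alpha|_E)=(d_X\alpha+\iota(\mathbf{v})\alpha)|_E.
\end{equation}
Both sides are derivations, and they agree on functions. On $\vartheta^k$ both give $d\vartheta^k|_E-\vartheta^k(X)-2\pi(e_k)$, because $T|_E=0$. On a section $\xi$ of $E^0$ both vanish, because $\xi(\mathsf{C})=-(d_X\xi)|_E$. This proves \eqref{dforms} and the first congruence.

Next we show that
\begin{equation}\label{dXi}
\bd\,\Xi(u)=\psi_i\,\Xi(\nabla^\T_{e_i}u).
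\end{equation}
For $u=\xi$, apply \eqref{dforms} to $\Xi(\xi)=\frac12(d_X\xi)|_E$. As $d_X^2\xi=-L_X\xi$ vanishes on $E$, we get
\[
\bd\,\Xi(\xi)=\psi_i\big(d\xi(e_i,e_j)\pi(e_j)-\tfrac12d\xi(e_i,\mathsf{C})\big)=\psi_i\,\Xi(\iota(e_i)d\xi).
\]
For $u=U$, the Poisson relations give
\[
\bd\,\pi(U)=\psi_i\Big(\pi(\nabla_Ue_i+[e_i,U])-\tfrac14\gamma(R(U,e_i)e_j,e_k)\psi_j\psi_k+\tfrac14dX^\flat(U,e_i)-\tfrac12\gamma(\nabla_UX^E,e_i)\Big).
\]
By \eqref{koszul}, the last two terms in the parentheses add up to $-\frac14(L_{X^E}\gamma)(U,e_i)=\frac14(L_{X^F}\gamma)(U,e_i)$. By Lemma \ref{bianchi}, the curvature term contributes $\frac14\psi_i(L_\Omega\gamma)(U,e_i)$. Together these give $\frac14\psi_i(L_{\mathsf{C}}\gamma)(U,e_i)$, which proves \eqref{dXi}.

Let $\omega$ be the connection matrix of $\nabla^\T$. By \eqref{dforms} and \eqref{dXi}, $\bd^2\Xi_a\equiv(d_X\omega+\omega\wedge\omega)^b_a\,\Xi_b$ modulo $\mathfrak{I}^2$. Also $L_X\Xi(u)=\Xi(L_Xu)$. So \eqref{susy} gives
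\[
2G^{ab}\,\Xi_a\{\Xi(u),\Xi_b\}=\{\mathcal{H},\Xi(u)\}\equiv G^{ab}\,\Xi_a\,G(R^\T(X)u,u_b)|_E\pmod{\mathfrak{I}^2}.
\]
By transversality, the $\Xi_a$ are part of a system of free polynomial generators of the fibre of $\mathfrak{P}$ at $x$ over $\bigwedge E_x^*$. We may therefore compare the coefficients of $\Xi_a$ modulo $\mathfrak{I}$.
\end{proof}

\section{The rescaled heat kernel}

\subsection{The rescaling}\label{resc}

Fix $x_0\in M(h)$; all constants below are uniform in $x_0$. Use normal coordinates $x\in T_{x_0}M$, and trivialize $E$ and $\W$ by radial parallel transport. Then the $c_i$ and the action of $h$ on $\W$ are constant. Choose $e_1,\dots,e_{2m_0}$ to span $E(h)$ at $x_0$. We extend scalars to $\Lambda$, with the $\be^i$ anticommuting with the $c_j$, and put $\be^i=0$ for $i>2m_0$. With a radial cutoff $\chi$ equal to $1$ near $x_0$, set
\[
\Phi(x)=\frac{\chi(x)}4\int_0^1X^\flat_{rx}(x)\,dr,\qquad\alpha=d\Phi-\tfrac14X^\flat,\qquad\cU=\exp\Big(\frac\Phi t+\frac{\chi}{2\ep}\,\be^ic_i\Big).
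\]
The form $\alpha$ vanishes at $x_0$, and $\cU$ commutes with $h$. Where $\chi=1$ we have $\cU^{-1}\psi_i\cU=\be^i+\ep c_i$. For $X'\in\mathfrak{k}$ and $b\in F(h)_{x_0}$, define
\[
P_\ep=\cU^{-1}P\,\cU\quad\text{evaluated at}\quad X=X'+\ep\lambda(b)+\nu.
\]
Let $k_\ep(s;y,y',b)$ be the kernel of $K_\ep(s)=e^{-sP_\ep}$ in the coordinates $y=x/\ep$.

Apply the same conjugation and substitutions to $\ep^{-1}\Xi(u)$. The connection forms and $\alpha$ vanish at $x_0$. By the choice of $\nu$, so does $(X'+\nu)^F+\frac12\be^i\be^j\Omega_{ij}$. The result is therefore smooth up to $\ep=0$, and its value there has the form
\begin{equation}\label{Xihat}
\hXi(U)=\partial_U+\ell_U(y),\qquad\hXi(\xi)=-\tfrac12\xi\big(b+\be^ic_j\Omega_{ij}(x_0)\big)+\ell_\xi(y),
\end{equation}
where the $\ell_u$ are linear forms with even coefficients in $\Lambda$. In particular $\Xi(u)$ itself tends to zero. Any polynomial in the $\psi$'s and $\pi$'s tends to the value of its symbol at $x=x_0$, $\pi=0$, $\psi=\be$, $X=X'+\nu$, and $\mathfrak{I}$ vanishes there. Put
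\[
\cR=R^\T(X'+\nu)|_{E(h)},\qquad\Theta_\beta=(\Theta+d_X\beta)(X'+\nu)|_{E(h)}.
\]
Propositions \ref{lich} and \ref{curv} show that $P_\ep$ tends to $P_0$, where
\begin{equation}\label{model}
P_0=-\Delta+\Theta_\beta,\qquad\Delta=G^{ab}\hXi_a\hXi_b,\qquad[\hXi(u),\hXi(u')]=\tfrac12G(\cR u,u').
\end{equation}
For the term involving $\beta$, note that it enters $P$ as $[A-\hat\beta,\hat\beta]+\hat\beta^2$, which has symbol $\bd(\beta|_E)$. By \eqref{model}, $\cR$ is antisymmetric for $G$. It also commutes with $h$.

\subsection{Uniform estimates}

Let $j(v,b)=(h^{-1}v,v,b)$ for $v\in\N_{x_0}$, and put $p=(|v|^2+|b|^2)^{1/2}$.

\begin{proposition}\label{est}
There are $\eta,c>0$ and a closed cone $\cC$, disjoint from the conormal of $j$, with the following property. For $\ep,|X'|,\ep p\le\eta$ and $\frac12\le s\le\frac32$, the restrictions of $e^{cp^2}k_\ep(s)$ to the unit balls centred at $j(v,b)$ form, after translation, a bounded subset of $\mathcal{D}'_\cC$.
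\end{proposition}

\begin{proof}
\emph{Step 1: a moving Gaussian weight.} We use exponential weights in the manner of Agmon and Davies. Choose a smooth map $\tilde x:M\to T_{x_0}M\oplus\R$ that equals $x$ near $x_0$ and vanishes nowhere else. On $M$, for $0\le s\le2$, put
\[
y=\tilde x/\ep,\qquad z=y-v-sb,\qquad w=(1+|y|^2+p^2)^{1/2},\qquad\rho_s=a(3-s)|z|^2-C_0\eta sp^2,
\]
with $0<a\le1$ and $C_0$ to be chosen. Say that a family of sections is in $S^i$ if its derivatives of order $l$ with respect to $\ep\nabla$ and $\partial_b$ are $O(w^{i-l})$. Since $\ep w$ is bounded, $\ep^{-i}f(x,\ep b)\in S^i$ whenever $f$ is smooth and vanishes to order $i$ at $(x_0,0)$. Write
\[
e^\rho(\partial_s+P_\ep)e^{-\rho}=\partial_s+\cP+\cP',
\]
where $\cP$ has degree zero in $\Lambda$ and $\cP'$ raises that degree. The principal symbol of $P$ is scalar and independent of $X$, so $\cP'$ has order at most one in $\ep\nabla$. Its coefficients lie in $\bigcup_iS^i$. Where $\chi=1$ this follows from Section \ref{resc}, and elsewhere it follows from $\ep^{-1}\le Cw$.

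For the rest of the proof $X=X'+\ep\lambda(b)$, so that $|X|\le C\eta$. Put $\alpha'=\alpha/\ep-\ep\,d\rho\in S^1$ and $B=c(X^\flat/2\ep+\alpha')+\hat\beta$. The conjugation turns $A$ into $\ep D+B$, and we find
\begin{equation}\label{cP}
\cP=tD^2+\ep DB+B\ep D+L_X+q+q_0,\qquad q=-|\alpha'|_E|^2+\frac{\alpha(X^F)}t-(\partial_s+X^F)\rho,
\end{equation}
with $q\in S^2$ and with an endomorphism $q_0\in S^0$ coming from $\hat\beta$. We have
\[
|\alpha|/\ep+|X^Fy-b|\le C\eta(|z|+p),\qquad|X^F|/\ep\le C(|z|+p),\qquad\ep|d\rho|\le Ca|z|,
\]
and $(\partial_s+X^F)\rho=-a|z|^2+2a(3-s)\langle z,X^Fy-b\rangle-C_0\eta p^2$. Hence
\[
q\ge(a-Ca^2-C\eta)|z|^2+(C_0-C)\eta p^2,
\]
with $C$ independent of $a$, $\eta$ and $C_0$. Fix $C_0=C$ and $a$ small, and then take $\eta$ so small that $q\ge0$.

At $y=h^{-1}v$ we have $z=(h^{-1}-1)v-sb$. The two terms are orthogonal, and $h^{-1}-1$ is invertible on $\N$. After decreasing $\eta$ we therefore have, for some $c_1>0$,
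\begin{equation}\label{gauss}
\rho_s(y)-\rho_0(y')\ge c_1p^2-C
\end{equation}
for $\frac14\le s\le2$, on the ball of radius $2$ about $j(v,b)$.

\emph{Step 2: the energy estimate.} Let $\|u\|_r^2$ be the sum of the $\|Ou\|^2_{L^2}$, where $O$ runs over products of at most $r$ factors $w$ or $\ep\nabla_U$, with $U$ in a fixed finite spanning set of vector fields. The operator $S=[\ep D,B-\hat\beta]+L_X$ is skew-adjoint. It has the form $\ep\nabla_U+S^0$, with $U=X^F/\ep-2\alpha'(e_i)e_i\in S^1$. So $[O,S+q]$ and $[O,\ep D]$ are uniformly bounded from $\|\cdot\|_r$ to $L^2$. Using $q\ge0$ and the symmetry of $D$, we get
\[
{\rm Re}\langle O(S+q)u,Ou\rangle\ge-C\|u\|_r^2,\qquad{\rm Re}\langle O\,tD^2u,Ou\rangle\ge\|O\ep Du\|^2_{L^2}-C\|\ep Du\|_r\|u\|_r.
\]
The remaining terms of \eqref{cP} contribute at most $C(\|\ep Du\|_r+\|u\|_r)\|u\|_r$. By Gronwall's inequality, a smooth solution of $(\partial_s+\cP)u=f_0+\ep Df_1$ satisfies
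\begin{equation}\label{energy}
\sup_s\|u\|_r^2+\int_0^2\|\ep Du\|_r^2\,ds\le C\Big(\|u(0)\|_r^2+\int_0^2\big(\|f_0\|_r^2+\|f_1\|_r^2\big)ds\Big).
\end{equation}
Adding $l\log w$ to $\rho$ changes $q$ by a bounded function. So \eqref{energy} also holds for the norms $\|u\|_{r,l}=\|w^lu\|_r$.

\emph{Step 3: derivatives along the orbits.} Given $b'\in F(h)_{x_0}$ and $Y_0\in\h$, let $Y_s\in\h$ solve $\dot Y_s+[X,Y_s]=\lambda(b')$ with initial value $Y_0$. Put $V_s=b'\cdot\partial_b+\ep L_{Y_s}$. This operator commutes with $\partial_s+L_X$ and with $D$, and $[V_s,B]\in S^0$. By \eqref{cP}, every iterated commutator of such operators with $\partial_s+\cP$ has the form $\ep DB'+B'\ep D+q'$, with $B',q'\in\bigcup_iS^i$. Their iterated commutators with $\cP'$ have the same form as $\cP'$.

Let $\tilde K(s)=e^{\rho_s}K_\ep(s)e^{-\rho_0}$, and let $\tilde K_d$ be its part of degree $d\le2m_0$ in $\Lambda$. Write $\mathbf{V}\tilde K=V_s\tilde K-\tilde KV_0$, and let $\mathbf{V}^I$ be a word in these derivations. We claim that for all $I$, $r$, $l$ there is $l'$ such that, for $u=(\mathbf{V}^I\tilde K_d)f$,
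\begin{equation}\label{words}
\sup_s\|u\|^2_{r,l}+\int_0^2\|\ep Du\|_{r,l}^2\,ds\le C\|f\|^2_{r+d,l'}.
\end{equation}
Indeed, $u(0)$ is $f$ or $0$, and $(\partial_s+\cP)u$ is a sum of terms of two kinds. The first kind is $\ep DB'+B'\ep D+q'$ applied to a shorter word of the same degree $d$. The second is a first-order operator applied to a word of smaller degree. So \eqref{words} follows from \eqref{energy}, by induction on $d$ and on the length of $I$. The number of derivatives lost in \eqref{words} does not depend on $I$.

\emph{Step 4: the wave front set.} By \eqref{gauss} and \eqref{words}, all the kernels $\mathbf{V}^Ik_\ep(s)$ are $O(e^{-c_1p^2/2})$ in one fixed Sobolev space, on the ball of radius $2$ about $j(v,b)$. The kernel $k_\ep$ also solves heat equations in $y$ and in $y'$. On this ball their lower-order coefficients, with all derivatives, are polynomially bounded in $p$.

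Let $(\zeta,\zeta',\zeta'')$ be a unit covector, dual to $(y,y',b)$. Up to errors $O(\eta)$, the principal symbols of the two heat operators are $|\zeta|_E|^2$ and $|\zeta'|_E|^2$. Up to such errors and a factor $i$, the symbol of $\mathbf{V}$ is
\[
\zeta''(b')+s\,\zeta\big(\lambda(b')(x_0)\big)+(\zeta+\zeta')\big(Y_0(x_0)\big).
\]
By transversality, the common zeros of these expressions are the covectors
\[
(\zeta,-\zeta,-s\zeta|_{F(h)}),\qquad\zeta\in E^0_{x_0}.
\]
If such a covector is conormal to $j$, then $\zeta$ vanishes on $F(h)$ and on $(h^{-1}-1)\N=\N$, so $\zeta=0$. Let $\cC$ be a small closed conic neighbourhood of these covectors, for $\frac12\le s\le\frac32$. If $\eta$ is small, then at each covector outside $\cC$ one of our operators is uniformly elliptic. Lemma \ref{reg} completes the proof, since the Gaussian absorbs its polynomial factors.
\end{proof}

For a kernel $k$ satisfying the bounds of Proposition \ref{est}, define
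\[
\tau(k)=\int_{F(h)_{x_0}}\int_{\N_{x_0}}\Str\big(\Gamma_h\,h\,k(h^{-1}v,v,b)\big)\,dv\,db\ \in\Lambda.
\]
The integral means the sum of the pairings of $j^*k$ with a partition of unity on unit balls. It converges absolutely. The same is true after applying to $k$ a differential operator with polynomial coefficients.

\begin{proposition}\label{conv}
Consider a sequence along which $\ep\to0$ and $(x_0,X')$ converges, with $|X'|\le\eta$. Then $k_\ep(s)$ converges in $\mathcal{D}'_\cC$ to the kernel $k_0(s)$ of a solution operator $K_0(s)$ of $\partial_s+P_0$, which depends only on the limit point. This kernel satisfies the bounds of Proposition \ref{est}, and depends continuously on $(x_0,X')$.
\end{proposition}

\begin{proof}
Take $v=0$ in the weight, and let $f(y)$ be smooth with compact support. By \eqref{words}, $e^{\rho_s}K_\ep(s)f$ and its derivatives in $b$ are bounded in all the norms $\|\cdot\|_{r,l}$, locally uniformly in $b$. The equation then bounds the derivatives in $s$. Any limit $u$ of a subsequence of $K_\ep(s)f$ solves $(\partial_s+P_0)u=0$ with $u(0)=f$, and $e^{\rho_s}u$ is smooth in $(s,b)$ with values in the Schwartz space.

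Solutions in this class are unique. Indeed, the limit of $\cP$ is the sum of $-\sum_i\partial_{e_i}^2$, a skew-adjoint operator, a non-negative function and a constant matrix. So the $L^2$ energy inequality applies successively in each degree in $\Lambda$. Hence $k_\ep(s)$ converges as a distribution, and by Proposition \ref{est} it converges in $\mathcal{D}'_\cC$. Continuity of the limit follows from convergence along all such sequences.
\end{proof}

\subsection{The trace of the model}

Since $G$ is indefinite, we evaluate $\tau(k_0)$ from the commutation relations instead of quoting Mehler's formula.

\begin{proposition}\label{mehler}
For $|X'|\le\eta/2$, with $\eta$ small,
\[
\tau(k_0(1))=(2\pi)^{-m_0}\big(\hat A_h(\T,X)\Ch_h(\W/S,X)\,e^{-d_X\beta(X)}\big)\big|_{E(h),\ X=X'+\nu}.
\]
\end{proposition}

\begin{proof}
The matrix $\Theta_\beta$ commutes with $h$ and with the $\hXi(u)$. Thus $K=K(s)=e^{s\Theta_\beta}K_0(s)$ solves $\partial_sK=\Delta K$ and does not depend on $\beta$. Fix $Q\in\Lambda^{\rm even}\otimes\End^{\rm even}(\W_{x_0})$ commuting with $h$ and with the $c_i$. Put $\tau_Q(\cdot)=\tau(Q\,\cdot)$ and $I(s)=\tau_Q(K(s))$. By \eqref{model}, $[\Delta,\hXi(u)]=-\hXi(\cR u)$. The uniqueness just proved gives
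\begin{equation}\label{heis}
K\,\hXi(u)=\hXi(e^{-s\cR}u)K.
\end{equation}
We claim that for $u,u'$ both in $\T(h)$, or both in $\T_\N$,
\begin{equation}\label{two}
\tau_Q\big(\hXi(u')\hXi(u)K\big)=-\tfrac12\,G\Big(u',\frac{\cR}{1-he^{-s\cR}}\,u\Big)I(s).
\end{equation}
On $\T(h)$ the fraction is to be read as a power series.

Let $u=U\oplus\xi\in\T(h)$, and put $\Upsilon(u)=\gamma(U,y)+\xi(y)+2U^F\cdot\partial_b$. By \eqref{Xihat}, $[\hXi(u'),\Upsilon(u)]=G(u',u)$, so $[\Delta,\Upsilon(u)]=2\hXi(u)$. By uniqueness again,
\[
[K,\Upsilon(u)]=2\hXi(M_su)K,\qquad M_s=\int_0^se^{-r\cR}\,dr.
\]
Now $\tau_Q$ vanishes on commutators with $\Upsilon(u)$. This is because the tangential components of $y$ and $y'$ vanish on the image of $j$, and $b$ is integrated over. Applying this to $\hXi(u')K$ gives $2\tau_Q(\hXi(u')\hXi(M_su)K)+G(u',u)I=0$, which is \eqref{two}.

Let $u\in\T_\N$. By $h$-equivariance, $\hXi(u)$ involves only the normal coordinates, the normal derivatives, and the $\be^ic_j$ with $j>2m_0$. The latter commute with $\Gamma_h$ and $Q$. Integration by parts in $v$ and cyclicity of the supertrace therefore give $\tau_Q(K'\hXi(hu))=\tau_Q(\hXi(u)K')$ for $K'=\hXi(u')K$. By \eqref{heis} and \eqref{model}, this reads
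\[
\tau_Q\big(\hXi(u')\,\hXi((he^{-s\cR}-1)u)K\big)=\tfrac12G(\cR u,u')\,I,
\]
which is again \eqref{two}.

Contracting \eqref{two} with $G^{-1}$ gives $I'(s)=-\frac12\Tr\big(\cR/(1-he^{-s\cR})\big)I(s)$. Write $\hat A_h(\cR)$ for the function of the curvature in Definition \ref{conn}. Since $\rank\T(h)=2m_0+2k_0$ and $\cR$ is traceless on both summands,
\begin{equation}\label{ode}
I(s)={\rm const}\cdot s^{-m_0-k_0}\hat A_h(s\cR)\qquad\text{for $s$ near $1$}.
\end{equation}

To find the constant, let $I_r$ be the value of $I(1)$ when $(X',\be)$ is replaced by $(rX',\sqrt r\,\be)$ in $K$, with $Q$ unchanged. This replaces $\cR$ by $r\cR$. For $\beta=0$, the operator $sP$ is the operator $P$ with parameters $(st,sX)$. In the limit, passing from time $s$ to time $1$ thus replaces $(X',\be,b,y)$ by $(sX',\sqrt s\,\be,\sqrt s\,b,y/\sqrt s)$. For the data $(rX',\sqrt r\,\be)$ this gives $I(s)=s^{-m_0-k_0}I_{rs}$. By \eqref{ode}, $I_r/\hat A_h(r\cR)$ is constant on $(0,1]$. By Proposition \ref{conv} it is continuous at $r=0$.

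For $r=0$ we have $\Delta=\sum_i\partial_{e_i}^2-b\cdot\partial_y$, and the kernel of $K(1)$ is
\[
(4\pi)^{-\rank E/2}\,e^{-|y^E-y'^E|^2/4}\,\delta_0(y^F-y'^F-b).
\]
Hence $I_0=(4\pi)^{-m_0}\det(1-h|_\N)^{-1}\Str(\Gamma_hhQ)$. Also $\hat A_h(0)=\det(1-h|_{\N_E})^{-1/2}\det(1-h|_{\N_0})^{-1}$. Therefore
\[
I_1=(4\pi)^{-m_0}\det(1-h|_{\N_E})^{-1/2}\hat A_h(\cR)\Str(\Gamma_hhQ).
\]
Take $Q=e^{-\Theta_\beta}$.
\end{proof}

\section{Local index formulas}

\subsection{The general formula}

\begin{theorem}\label{main}
Let a compact Lie group $H$ act on a closed manifold $M$, preserving an oriented distribution $E$ of even rank, with orbits transverse to $E$. Let $h\in H$, and let $\W$, $D$ and $\beta$ be as in Section \ref{setup}. There is a neighbourhood $\mathcal{B}$ of $0$ in $\h(h)$ on which $\int_M\K_t(h,X)=\ind^H(D^+)(he^{-X})$ for all $t>0$, and such that
\[
\lim_{t\to0}\K_t(h,X)=(2\pi i)^{-m_0}\Big[\hat A_h(\T,X)\Ch_h(\W/S,X)\,e^{-d_X\beta(X)}\J(E(h),X)\Big]_{\max}\delta_{M(h)}
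\]
as generalized densities on $\mathcal{B}\times M$. If $h=1$, the convergence is uniform on $M$ after pairing with a test function of $X$.
\end{theorem}

\begin{proof}
By Proposition \ref{ms}, it remains to pair $\K_t$ with a test function $\phi(X,x)$ supported in a small tubular neighbourhood of $M(h)$, with $X$ small. Write $x=\exp_{x_0}(\ep v)$ and $X=X'+\ep\lambda(b)$. By \eqref{wf} and the computation in Step 4 of Proposition \ref{est}, the wave front set of the kernel misses the conormal of each slice on which $(x_0,X')$ is fixed. So the pairing is the integral, over $x_0\in M(h)$ and $X'\in\mathfrak{k}$, of the pairings on these slices.

For $a\in\End(\W_{x_0})$ we have, where $\chi=1$,
\begin{equation}\label{berezin}
\Str(a)=(-i)^{m_0}\ep^{2m_0}\big[\Str(\Gamma_h\,\cU^{-1}a\,\cU)\big]_{\rm top}.
\end{equation}
To see this, write $a=\sum_Jc_Ja_J$, where $J\subset\{1,\dots,2m_0\}$ and the $a_J$ supercommute with $c_1,\dots,c_{2m_0}$. Only the longest monomial contributes to a supertrace. Conjugation replaces $c_i$ by $c_i+\be^i/\ep$, so both sides equal $\Str(c_1\cdots c_{2m_0}a_{\{1,\dots,2m_0\}})$.

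The factor $e^{\Phi/t}$ does not affect the kernel at $(h^{-1}x,x)$, because $\Phi$ is $h$-invariant. Rescaling the kernel contributes $\ep^{-\dim M}$, and the variables $(v,b)$ contribute $\ep^{\rank\N+k_0}$. These cancel the power of $\ep$ in \eqref{berezin}. Finally, translating $X$ by $\nu$ in both the kernel and $\phi$ changes the integrand by derivatives in $b$, and so does not change the integral. The pairing on the slice is therefore
\[
(-i)^{m_0}\big[\tau(\phi_\ep k_\ep(1))\big]_{\rm top},
\]
where $\phi_\ep(v,b)$ is $\phi(X'+\ep\lambda(b)+\nu,\exp_{x_0}\ep v)$ times a Jacobian that equals $1$ at $v=0$.

The functions $\phi_\ep$ are bounded with all derivatives, and they converge locally to the constant $\phi(X'+\nu,x_0)$. By Propositions \ref{est} and \ref{conv}, the pairing converges to $(-i)^{m_0}[\phi(X'+\nu,x_0)\,\tau(k_0(1))]_{\rm top}$. This holds along every convergent sequence of parameters $(x_0,X')$, hence uniformly. Proposition \ref{mehler} and \eqref{Jpair} identify the limit. When $h=1$ there is no variable $v$, and integration in $X'$ alone gives the value at $x_0$ of $\int\phi\,\K_t\,dX$.
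\end{proof}

\begin{remark}
The definition of $\K_t$ near a point, and the proof of its convergence there, use transversality only near the orbit of that point. So for an arbitrary action preserving $E$ and its orientation, the limit formula holds over each relatively compact open subset of the locus where the action is transverse. In that situation the index itself need not be defined.
\end{remark}

\subsection{Almost-CR structures}\label{acr}

We now prove the theorem of the introduction. Choose the Riemannian metric to induce the given metrics on $E$ and $E^0$, and let $\nabla^c$ be the given connection on $E_{1,0}\cong E$. Writing $R$ for the equivariant curvature of the bundle concerned, the factors of \eqref{integrand} are
\begin{gather*}
\Td=\det\nolimits_\C\frac R{e^R-1},\qquad D_h^\C=\det\nolimits_\C(1-h^{-1}e^R),\qquad\Ch_h=\Tr(he^{-R}),\\
\hat A^2=\det\frac R{e^{R/2}-e^{-R/2}},\qquad D_h=\det(1-he^{-R}).
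\end{gather*}
On $\W=\bigwedge E^{0,1}\otimes\V$, add $\frac14\gamma((\nabla-\nabla^c)e_i,e_j)c_ic_j$ to the connection induced by $\nabla^c$ and $\nabla^\V$. This gives a Clifford connection, and $D$ is its Dirac operator. The symbol of $D^+$ is $i\sigma_\V$. We have
\[
\Theta(X)=\tfrac12\Tr_{E_{1,0}}R^c(X)+R^\V(X),\qquad\Str_{\bigwedge E^{0,1}}(\Gamma_hh)=2^{m_0}\det\nolimits_\C(1-h|_{\N_E}).
\]

Let $\nabla^\oplus$ be the direct sum of the given connections on $\T=E\oplus(E^0)^*\oplus E^0$, and let $\hat A_h(\nabla^\oplus,X)$ be the corresponding form. Then
\begin{equation}\label{split}
\hat A_h(\nabla^\oplus,X)\Ch_h(\W/S,X)=\frac{\Td(E(h),X)}{D_h^\C(\N_E,X)}\,\frac{\hat A^2(E^0(h),X)}{D_h(\N_0,X)}\,\Ch_h(\V,X)
\end{equation}
as differential forms. Indeed, $(E^0)^*\oplus E^0$ gives the second fraction. For the first fraction it suffices to consider a Chern root $r$ of $E_{1,0}$ on which $h$ acts by $z$. If $z=1$, use $e^{-r/2}r/(e^{r/2}-e^{-r/2})=r/(e^r-1)$. If $z\ne1$, use
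\[
\big((1-ze^{-r})(1-z^{-1}e^r)(1-z)(1-z^{-1})\big)^{1/2}=(1-z)\,e^{-r/2}\,(1-z^{-1}e^r).
\]

The logarithm of $\hat A_h$ is a sum of traces of power series in the equivariant curvatures of the eigenbundles of $h$. The Chern--Simons formula \cite[Chapter 7]{BGV}, applied to the segment from $\nabla^\oplus$ to $\nabla^\T$, gives an $H(h)$-equivariant odd form $\beta$ on $M(h)$, smooth for small $X$, with
\[
\log\hat A_h(\T,X)-\log\hat A_h(\nabla^\oplus,X)=d_X\beta(X).
\]
Extend $\beta$ to $M$ by means of an invariant tubular neighbourhood and cutoff. Then $\hat A_h(\T,X)e^{-d_X\beta}=\hat A_h(\nabla^\oplus,X)$ on $M(h)$. Theorem \ref{main} and \eqref{split} now give (i), (ii) and (iii). \qed

\section{Examples}

\subsection{The extreme ranks}
If $E=TM$, then $\T=TM$ with its Levi-Civita connection and $\J=1$. For $\beta=0$, Theorem \ref{main} is then the local Kirillov formula of \cite{Bi,BG,LM}, paired with a test function of $X$. If $E=0$, then $P=L_X$ does not depend on $t$, and the theorem computes the diagonal of the kernel of an induced representation.

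\subsection{Locally free actions and Sasakian manifolds}
Suppose that $L_Z\gamma=0$ for all $Z\in F$. Then $\nabla^\T$ can be chosen to preserve the flag $F\subset TM\subset\T$, and $\hat A_h(\T,X)$ is the product of the forms of $F$, $E$ and $E^0$. This applies to a Sasakian manifold with any transverse compact group of automorphisms. There the Tanaka--Webster connection gives the integrand \eqref{integrand} with $\beta=0$.

It also applies to a locally free action with $F$ tangent to the orbits. In that case $X^E=0$, so for $\beta=0$ the theorem computes the limit of the undeformed supertrace $\Str(ge^{-tD^2})(x,x)$. The case $H=S^1$ is the setting of \cite{CHT}.

\subsection{Homogeneous CR structures on $SU(2)$}
In general the form $\hat A(\T,X)$ does not split in this way. Let $SU(2)$ act on itself, and take an invariant orthonormal frame with
\[
[e_1,e_2]=Z,\qquad[Z,e_1]=ae_2,\qquad[e_2,Z]=a'e_1,\qquad a,a'>0.
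\]
Let $E$ be spanned by $e_1$ and $e_2=Je_1$, and let $\theta\in E^0$ be dual to $Z$. For $a\ne a'$ these are the Rossi spheres. The action is transverse to $E$, although no one-parameter subgroup is.

Here $\nabla$ is the Tanaka--Webster connection. We have $\nabla_{e_i}e_j=0$, and the torsion $T_Z=T(Z,\cdot)$ interchanges $e_1$ and $e_2$ up to the factor $(a'-a)/2$. For $Y\in E$,
\[
\nabla^\T_Ye_j=\gamma(JY,e_j)Z-\gamma(T_ZY,e_j)\theta,\qquad\nabla^\T_YZ=T_ZY,\qquad\nabla^\T_Y\theta=-JY.
\]
At a point where $X=x_1e_1+x_2e_2$, the part of $\Tr R^\T(X)^2$ of form degree zero is $4\gamma(JX,T_ZX)$. Hence
\[
\hat A(\T,X)_{[0]}=1-\tfrac1{24}(a'-a)(x_1^2-x_2^2)+O(|X|^4).
\]
For the Tanaka--Webster connection, the corresponding part of $\hat A(E,X)\hat A^2(E^0,X)$ is $1$. These functions determine the coefficient of $\delta_0'(\theta(X))$ in the two densities. So for $a\neq a'$ the limit with $\beta=0$ differs from the integrand \eqref{integrand} of the Tanaka--Webster connection, although the two have the same integral.

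\end{document}
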